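# MIMO ARQ with Limited Feedback: The Complete Rate-Diversity-Delay Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal outage diversity of incremental redundancy automatic repeat request (INR-ARQ) with power adaptation and a discrete constellation over the MIMO block-fading channel. The result holds for every rate, every delay and every number of feedback levels. It gives the minimum outage probability up to a constant factor, and its converse covers arbitrary feedback rules. We then find the exact number of levels needed to match the diversity of unlimited feedback at all rates. With $B$ blocks per round, $N_t$ transmit antennas and $BN_t\ge3$, it is $\lceil2\sqrt{BN_t}\rceil$ for two rounds and $\lceil2\sqrt{BN_t+1}\rceil$ for more, whereas the known scheme uses up to $BN_t+1$ levels. At a fixed rate the minimum is logarithmic in $B$, and we find it up to an additive constant. The tradeoff is also shown to govern the word error probability at finite block length.

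## I. Introduction

In a delay-limited wireless link, a codeword meets only a few independent fading states. The block-fading channel [1] models this situation. Its mutual information is random, and the reliability of long codes is set by the outage probability, which is the probability that the mutual information falls below the rate. The exponent with which this probability decays in the signal-to-noise ratio (SNR) is the outage diversity.

For fixed-rate transmission with a discrete constellation, diversity is limited by the Singleton bound [2], [3]. Lu and Kumar [4] constructed multiple-input multiple-output (MIMO) codes that meet this bound for the standard constellations. Far larger diversity is possible with INR-ARQ under a long-term power constraint, because a rare retransmission can be given a very high power. El Gamal, Caire and Damen [5] established this for Gaussian inputs and one-bit feedback. Discrete inputs with constant power were treated in [6].

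The closest work is that of Nguyen, Rasmussen, Guillén i Fàbregas and Letzepis [7], whose model we adopt. Their receiver quantizes the accumulated mutual information to $K$ levels after each round. Consider rate $R$, at most $L$ rounds of $B$ blocks, $N_t$ transmit and $N_r$ receive antennas, and a constellation of size $2^M$. Their main theorem [7, Theorem 2] gives the optimal diversity as

$$
(1+BN_tN_r)^{L-1}\bigl(1+d^\dagger(R)\bigr)-1,\qquad d^\dagger(R)\triangleq N_r\Bigl(1+\Bigl\lfloor B\Bigl(N_t-\frac RM\Bigr)\Bigr\rfloor\Bigr), \tag{1}
$$

provided that $K\ge\lceil BR/M\rceil+1$ and that $BR/M$ is not an integer. They also solve the case $K=2$ at these rates. Their analysis does not cover intermediate $K$, the rates at which (1) jumps, or feedback rules other than fixed thresholds. It also leaves open how many levels are needed to reach (1).

Later work has considered causal transmitter knowledge of the channel [8], numerical outage minimization with one-bit or unquantized feedback [9], and throughput with multi-bit feedback [10]. The dependence of diversity on the feedback resolution is known for Gaussian inputs when the feedback describes the current channel [11]. In ARQ it describes only past channels, and to our knowledge the questions above have remained open.

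In this paper we answer them. Our main result, Theorem 2, removes both hypotheses of [7, Theorem 2] and expresses the optimal diversity as a finite integer recursion. Theorem 3 shows that about $2\sqrt{BN_t}$ levels achieve (1) at all rates, and gives the exact minimum. Theorem 4 shows that the minimum at a fixed rate grows like $\ln B$, with an explicit constant. Theorem 5 extends the tradeoff to finite block length. Our scheme takes two ideas from [5], [7]: powers inversely proportional to the probability of the feedback history, and, from [7], thresholds at multiples of $M/B$. What is new is the optimal selection of these thresholds and the proof that no other feedback rule has higher diversity.

Sections II and III set up the model. Section IV states the results, Section V gives the optimal design with examples, and Section VI concludes. The theorems are proved in the Appendices.

## II. Channel Model

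Each ARQ round occupies $B$ fading blocks of $J$ channel uses. The signal received in round $\ell$ is

$$
\boldsymbol Y_\ell=\boldsymbol G_\ell\boldsymbol X_\ell+\boldsymbol W_\ell,\qquad \boldsymbol G_\ell=\sqrt{P_\ell/N_t}\;\mathrm{diag}(\boldsymbol H_{\ell,1},\dots,\boldsymbol H_{\ell,B}). \tag{2}
$$

Here $\boldsymbol X_\ell\in\mathcal X^{BN_t\times J}$, and $\mathcal X\subset\mathbb C$ is any constellation with $2^M$ points and unit average energy. All entries of the matrices $\boldsymbol H_{\ell,b}\in\mathbb C^{N_r\times N_t}$ and of the noise $\boldsymbol W_\ell$ are independent $\mathcal N_{\mathbb C}(0,1)$ variables. The receiver knows the channel. The powers obey the long-term constraint

$$
\mathbb E\Bigl[\sum_{\ell=1}^LP_\ell\Bigr]\le P. \tag{3}
$$

The rate of one round is $R\in(0,N_tM)$ bits per channel use. Throughout, we write

$$
n\triangleq BN_t,\qquad r\triangleq\frac{BR}M,\qquad\tau\triangleq\lceil r\rceil-1,\qquad\delta_i\triangleq N_r(n-i).
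$$

Thus $\tau<r\le\tau+1$, $r<n$, and $\delta_\tau=d^\dagger(R)$.

The letters $c,C$ denote positive constants that may change from line to line. They depend on the system parameters, but not on $P$ or on the scheme. We write $f\asymp g$ if $cg\le f\le Cg$ for large $P$, and $f\doteq P^{-d}$ if $-\ln f/\ln P\to d$.

## III. Preliminaries

### A. Accumulated Mutual Information

Let $I_\ell$ be the mutual information per channel use in round $\ell$, given the channel and with uniform inputs. It is convenient to measure it in units of $M/B$ bits:

$$
Z_\ell\triangleq\frac BMI_\ell=\frac1M\,I(\boldsymbol x;\boldsymbol G_\ell\boldsymbol x+\boldsymbol w),\qquad S_\ell\triangleq Z_1+\dots+Z_\ell,
$$

where $\boldsymbol x$ is uniform on $\mathcal X^n$ and $S_0=0$.

### B. Multi-Level Feedback

After round $\ell$ the receiver returns an index $k_\ell\in\{0,\dots,K-1\}$ without error or delay. The index $K-1$ is the acknowledgment (ACK). It is sent exactly when $S_\ell\ge r$, and it ends the transmission. Otherwise $k_\ell$ may be any function, possibly randomized, of the channels seen so far.

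The power $P_\ell$ is a function of the history $\boldsymbol k_{\ell-1}=(k_1,\dots,k_{\ell-1})$, whose probability we denote by $q(\boldsymbol k_{\ell-1})$. Both the feedback rule and the power rule may depend on $P$. By $K=\infty$ we mean that $P_\ell$ may be any measurable function of the past channels.

### C. Information Outage

The outage probability at round $\ell$ is $P_{\rm out}(\ell)\triangleq\Pr\{S_\ell<r\}$. We denote by $P^\star_{\rm out}$ the infimum of $P_{\rm out}(L)$ over all $K$-level schemes that satisfy (3).

## IV. Asymptotic Analysis

### A. MIMO Block-Fading without ARQ

The ARQ analysis needs the single-round outage probability at every rate, including the jumps of the Singleton bound.

**Theorem 1.** *Consider one round over the channel (2) with power $P$. For every $R\in(0,N_tM)$,*

$$
\Pr\{I_1<R\}\asymp\Pr\{I_1\le R\}\asymp P^{-d^\dagger(R)}.
$$

*Proof:* See Appendix A. ∎

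For non-integer $r$ the exponent is that of [7, Theorem 1]. For integer $r$, that theorem places the exponent of $\Pr\{I_1<R\}$ between $d^\dagger(R)-N_r$ and $d^\dagger(R)$, and gives the smaller value for $\Pr\{I_1\le R\}$. Theorem 1 shows that the larger value is correct for both.

### B. MIMO ARQ with Any Number of Feedback Levels

A *state* is a triple $(t,e,p)$ with $t\in\{0,\dots,\tau\}$ and $e,p$ real. Informally, it describes a feedback history after which the receiver holds at least $\tau-t$ units of information, the least favorable case has probability about $P^{1-e}$, and the available power is about $P^p$.

Write $[a,b]$ for the integer interval $\{a,\dots,b\}$. The *successor* of $(t,e,p)$ for $[a,b]\subseteq[0,t]$ is

$$
(t',e',p')=(t-a,\;e+p\delta_a,\;e+p\delta_b). \tag{4}
$$

Let $\Pi_K(t)$ be the set of partitions of $[0,t]$ into at most $K-1$ intervals. Define

$$
V_1(t,e,p)=e+p\delta_t,\qquad V_{h+1}(t,e,p)=\max_{\pi\in\Pi_K(t)}\;\min_{[a,b]\in\pi}V_h(t-a,\,e+p\delta_a,\,e+p\delta_b). \tag{5}
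$$

**Theorem 2.** *Consider INR-ARQ over the channel (2) under the constraint (3). For every $L\ge1$, $K\ge2$ and $R\in(0,N_tM)$,*

$$
P^\star_{\rm out}\asymp P^{-d_L(R,K)},\qquad d_L(R,K)=V_L(\tau,1,1)-1. \tag{6}
$$

*This order is achieved by quantizing the accumulated mutual information with thresholds that do not depend on $P$. For $K=\infty$, we have $P^\star_{\rm out}\asymp P^{-d_L(R,\infty)}$, where*

$$
d_L(R,\infty)=(1+\delta_0)^{L-1}(1+\delta_\tau)-1 \tag{7}
$$

*is the value in (1).*

*Proof:* See Appendix B. ∎

**Remark 1.** For non-integer $r$, the cases $K\ge\lceil r\rceil+1$ and $K=2$ of (6) are Theorems 2 and 4 of [7]. Since the converse allows any feedback rule, reporting other features of the channel, or moving the thresholds with the SNR, gains at most a constant factor.

### C. Minimum Feedback for Full Diversity

Let $K_L(R)$ be the least $K$ for which $d_L(R,K)=d_L(R,\infty)$. The scheme of [7] uses $\lceil r\rceil+1$ levels. The next theorem says exactly when that many are needed.

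**Theorem 3.** *Consider the system of Theorem 2. Put $\nu=BN_t$ if $L=2$, and $\nu=BN_t+1$ if $L\ge3$. Then*

$$
K_L(R)\le\min\bigl\{\lceil r\rceil+1,\ \lceil2\sqrt\nu\,\rceil\bigr\}, \tag{8}
$$

*and $K_L(R)=\lceil r\rceil+1$ if and only if $\lceil r\rceil<2\sqrt\nu$. The least number of levels that achieves (1) at all rates is therefore*

$$
\max_RK_L(R)=\min\bigl\{BN_t+1,\ \lceil2\sqrt\nu\,\rceil\bigr\}. \tag{9}
$$

*Proof:* See Appendix C. ∎

The number in (9) does not depend on $N_r$ or on the constellation, and it is the same for all $L\ge3$. At a fixed rate, far fewer levels suffice.

**Theorem 4.** *Consider the system of Theorem 2 with $N_t,N_r,M,R$ and $L\ge2$ fixed. As $B\to\infty$,*

$$
K_L(R)=\frac{2\ln B}{\lambda}+O(1),\qquad\lambda\triangleq\ln\frac{N_tM}{N_tM-R}.
$$

*Proof:* See Appendix D. ∎

Full diversity thus takes $\log_2\ln B+O(1)$ feedback bits per round, compared with $\log_2B+O(1)$ in [7].

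### D. Finite Block Length

Now fix $J$ and let there be $2^{BRJ}$ equiprobable messages. We allow a wider class of schemes. The matrix $\boldsymbol X_\ell$ may depend on the message and on $\boldsymbol k_{\ell-1}$. The feedback, including the decision to send an ACK, may be any function of all channels and received signals so far. The power is still a function of $\boldsymbol k_{\ell-1}$. The receiver decodes when it sends an ACK, or after round $L$. Let $P_e$ be the word error probability.

**Theorem 5.** *Consider such schemes with finite $K\ge2$ under the constraint (3). Every scheme has $P_e\ge cP^{-d_L(R,K)}$ for $P\ge1$. A scheme with $P_e\doteq P^{-d_L(R,K)}$ exists if either*

*(a) $MJ(\lceil r\rceil-r)\ge LB\,4^{MN_t}$, or*

*(b) $\mathcal X$ is a PAM, square QAM or PSK constellation and $J\ge LBN_t$.*

*Proof:* See Appendix E. ∎

**Remark 2.** For any constellation and non-integer $r$, condition (a) holds once $J$ is large. For integer $r$ and a constellation outside (b), we obtain the exponent only after shortening the message by a number of bits that does not depend on $J$. We do not know whether this loss is necessary. It does not affect Theorems 1–4.

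## V. Power Adaptation and Feedback Design

### A. The Feedback and Power Rules

Assign the state $(\tau,1,1)$ to the empty history. For a history $\boldsymbol k_{\ell-1}$ without ACK and with state $(t,e,p)$, proceed as follows.

1. Transmit with power
$$
P_\ell=\frac{P}{L(K-1)^{\ell-1}q(\boldsymbol k_{\ell-1})}. \tag{10}
$$
2. If $\ell<L$, fix a partition $\pi\in\Pi_K(t)$. Unless an ACK is due, the receiver reports the interval $[a,b]\in\pi$ that contains $\lfloor S_\ell\rfloor-(\tau-t)$.
3. Assign the successor (4) to the extended history.

Histories of probability zero are ignored. At most $(K-1)^{\ell-1}$ histories reach round $\ell$, so (10) satisfies (3). Appendix B shows that this scheme achieves (6) when each $\pi$ attains the maximum that defines $V_{L-\ell+1}(t,e,p)$.

### B. Selecting the Thresholds

The maximum in (5) can be found without listing all partitions.

**Proposition 1.** *For $e,p\ge0$ and $0\le a\le b\le t$, the value $V_h(t-a,e+p\delta_a,e+p\delta_b)$ is nondecreasing in $a$ and nonincreasing in $b$.*

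*Proof:* By induction, $V_h$ is nondecreasing in its last two arguments. This gives the claim for $b$. Raising $a$ by one changes the successor $(t',e',p')$ to $(t'-1,e'-pN_r,p')$, and $p\le p'$. It therefore suffices to prove

$$
V_h(t'-1,e'-p'N_r,p')\ge V_h(t',e',p').
$$

For $h=1$ the two sides are equal. For $h>1$, the left side is the max-min expression (5) for the right side, taken over partitions of $[1,t']$ in place of $[0,t']$. Delete $0$ from an optimal partition of $[0,t']$. By the proposition for $h-1$, the minimum does not decrease. ∎

To test whether a target diversity is achievable, one can thus start at $a=0$, take the largest $b$ whose successor meets the target, and continue from $b+1$. With bisection on $b$, the test takes at most $\bigl((K-1)\lceil\log_2(\tau+2)\rceil\bigr)^{L-1}$ evaluations of $V_1$. For $L=2$ and the target (7), equation (20) below gives the explicit rule

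$$
b=\Bigl\lfloor\frac{na}{n-\tau+a}\Bigr\rfloor. \tag{11}
$$

### C. Numerical Results

Table I evaluates (6) for the system $N_t=N_r=B=2$ with 16-QAM, which is the example of [7]. At the highest rates and $L=2$, two feedback bits give full diversity, while the five levels of [7] take three bits.

**Table I.** The pairs $\bigl(d_2(R,K),\,d_3(R,K)\bigr)$.

| Rate | $K=2$ | $K=3$ | $K=4$ | $K\ge5$ |
|---|---|---|---|---|
| $0<R\le2$ | 80, 728 | 80, 728 | 80, 728 | 80, 728 |
| $2<R\le4$ | 50, 370 | 62, 566 | 62, 566 | 62, 566 |
| $4<R\le6$ | 28, 164 | 36, 328 | 44, 404 | 44, 404 |
| $6<R<8$ | 14, 62 | 22, 166 | 26, 234 | 26, 242 |

The saving grows with the system. Take $N_t=4$, $B=16$, 16-QAM and $R=13.9$, so that $n=64$ and $\tau=55$. Rule (11) produces the intervals

$$
[0,0],\quad[1,6],\quad[7,28],\quad[29,48],\quad[49,54],\quad[55,55].
$$

Hence $K_2(R)=7$, compared with 57 levels in [7]. By Theorem 3, 17 levels suffice for this system at every rate and delay.

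## VI. Conclusions

We have found the optimal rate-diversity-delay tradeoff of power-adaptive MIMO INR-ARQ with discrete inputs for all rates and all feedback resolutions. Threshold quantization of the accumulated mutual information is optimal up to a constant factor in outage probability. In large systems most thresholds of the uniform grid can be dropped. The diversity of unlimited feedback takes about $2\sqrt{BN_t}$ levels at the worst rate, and a number logarithmic in $B$ at any fixed rate.

## Appendix A: Proof of Theorem 1

Consider one round with power $\gamma$. Drop the round index and put $\boldsymbol y=\boldsymbol G\boldsymbol x+\boldsymbol w$.

### A. Lower bound on the outage probability

Fix $i\in[0,n-1]$. Let $\boldsymbol x'$ be the first $i$ entries of $\boldsymbol x$ and $\boldsymbol x''$ the rest, and split $\boldsymbol G=[\boldsymbol G'\ \boldsymbol G'']$ accordingly. The matrix $\boldsymbol G''$ has $\delta_i$ random entries, which are independent Gaussians of variance $\gamma/N_t$. So for fixed $\theta>0$ and all $\gamma\ge0$,

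$$
\Pr\{\|\boldsymbol G''\|_F^2\le\theta\}\ge c(1+\gamma)^{-\delta_i}. \tag{12}
$$

The chain rule and the Gaussian capacity bound give

$$
MZ=I(\boldsymbol x';\boldsymbol y)+I(\boldsymbol x'';\boldsymbol y\mid\boldsymbol x')\le Mi+\|\boldsymbol G''\|_F^2/\ln2.
$$

Hence, for fixed $\eta>0$ and all $\gamma\ge0$,

$$
\Pr\{Z\le i+\eta\}\ge c(1+\gamma)^{-\delta_i}. \tag{13}
$$

Taking $i=\tau$ and $\eta<r-\tau$ gives the lower bound.

### B. Upper bound on the outage probability

Let $\mathcal D$ be the set of nonzero differences of two points of $\mathcal X^n$ that differ in one fading block only. It spans $\mathbb C^n$, and $|\mathcal D|\le B4^{MN_t}$. We use three facts.

* **(F1)** A coset of a $j$-dimensional subspace contains at most $2^{Mj}$ vectors with entries in $\mathcal X$. Indeed, some $j$ coordinates determine a point of the coset.
* **(F2)** A difference $\boldsymbol v$ of two points of $\mathcal X^n$ is the sum of its nonzero block components $\boldsymbol u\in\mathcal D$, and $\|\boldsymbol G\boldsymbol v\|^2=\sum\|\boldsymbol G\boldsymbol u\|^2$. If $\boldsymbol v$ lies outside a subspace, so does one of these components.
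* **(F3)** Fix linearly independent $\boldsymbol u_1,\dots,\boldsymbol u_h\in\mathcal D$. Let $\boldsymbol\xi_j\in\mathbb C^{N_r}$ be the part of $\boldsymbol G\boldsymbol u_j$ in the block of $\boldsymbol u_j$. Then $(\boldsymbol\xi_1,\dots,\boldsymbol\xi_h)$ is $\sqrt\gamma$ times a fixed nondegenerate Gaussian vector, so its density is at most $C\gamma^{-N_rh}$.

Put $h=n-\tau$. Given $\boldsymbol G$, choose $\boldsymbol u_1,\dots,\boldsymbol u_h$ in turn, with $\boldsymbol u_j$ minimizing $\|\boldsymbol G\boldsymbol u\|$ over $\mathcal D\setminus\mathrm{span}(\boldsymbol u_1,\dots,\boldsymbol u_{j-1})$. The values $s_j=\|\boldsymbol G\boldsymbol u_j\|$ are nondecreasing. Let $U=\mathrm{span}(\boldsymbol u_1,\dots,\boldsymbol u_{h-1})$, and let $\bar{\boldsymbol x}$ be the coset $\boldsymbol x+U$.

By (F1), $H(\bar{\boldsymbol x})\ge M(n-h+1)=M(\tau+1)$. By (F2), inputs in different cosets have images at distance at least $s_h$. Minimum-distance detection therefore returns the wrong coset with probability $\varepsilon\le2^{Mn}\exp(-s_h^2/4)$. Fano's inequality gives $H(\bar{\boldsymbol x}\mid\boldsymbol y)\le C\sqrt\varepsilon$. Thus

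$$
MZ\ge M(\tau+1)-C\exp(-s_h^2/8)+I(\boldsymbol x;\boldsymbol y\mid\bar{\boldsymbol x}). \tag{14}
$$

If $r<\tau+1$, then $Z\le r$ forces $s_h\le C$.

If $r=\tau+1$, then $h\ge2$ because $r<n$. So $\boldsymbol u_1\in U$, and some coset contains two inputs whose difference is $\boldsymbol u_1$. Their output laws are at total variation distance $\mathrm{erf}(s_1/2)\ge c\min\{1,s_1\}$. One of the two laws is at least half that far from the output law given the coset. Now $I(\boldsymbol x;\boldsymbol y\mid\bar{\boldsymbol x})$ is the average, over the $2^{Mn}$ inputs, of the divergence between the output law given the input and that given its coset. Pinsker's inequality yields

$$
I(\boldsymbol x;\boldsymbol y\mid\bar{\boldsymbol x})\ge c\min\{1,s_1^2\}.
$$

By (14), $Z\le r$ now forces $s_h\le C$ or $s_1\le C\exp(-s_h^2/16)$.

In both cases, $Z\le r$ implies that $(\boldsymbol\xi_1,\dots,\boldsymbol\xi_h)$ lies in a set of finite volume that does not depend on $\gamma$. Indeed, $\|\boldsymbol\xi_j\|\le\|\boldsymbol\xi_h\|$ for all $j$, so the part with $s_h\le C$ is bounded. The other part has volume at most

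$$
C\int_{\mathbb C^{N_r}}\|\boldsymbol\xi\|^{2N_r(h-2)}\exp(-N_r\|\boldsymbol\xi\|^2/8)\,d\boldsymbol\xi<\infty.
$$

Apply (F3) and a union bound over the finitely many possible tuples $(\boldsymbol u_1,\dots,\boldsymbol u_h)$. This gives $\Pr\{Z\le r\}\le C\gamma^{-N_rh}=C\gamma^{-\delta_\tau}$. ∎

## Appendix B: Proof of Theorem 2

We first analyze the scheme of Section V-A. We then show that any feedback rule induces a partition into intervals, and follow the worst interval in each round. Assume $P\ge1$. Only finitely many states can be reached from $(\tau,1,1)$ within $L$ rounds, so all constants are uniform. These states satisfy $e\ge p\ge1$, and their successors satisfy $p'\ge p$.

### A. Lower bound on the optimal outage diversity

Use the scheme of Section V-A with any choice of partitions. Let $E$ be the event that a given history $\boldsymbol k_{\ell-1}$ without ACK occurs. Let $(t,e,p)$ be its state, and put $s=\tau-t$. By construction, $s\le S_{\ell-1}<r$ on $E$. We show by induction on $\ell$ that

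$$
\Pr\{E\}\le CP^{1-p},\qquad\Pr\{E,\ \lfloor S_{\ell-1}\rfloor=s+j\}\le CP^{1-e+jpN_r}\quad(0\le j\le t). \tag{15}
$$

This is clear for $\ell=1$.

Assume (15). By (10), $P_\ell\ge cP^p$. Let $0\le j\le i\le t$. If $\lfloor S_{\ell-1}\rfloor=s+j$, $\lfloor S_\ell\rfloor=s+i$ and $S_\ell<r$, then $Z_\ell<\min\{i-j+1,r\}$. This minimum lies in $(i-j,i-j+1]$ and is less than $n$. By Theorem 1, the last event has probability at most $CP^{-p\delta_{i-j}}$ given the past. Since $\delta_{i-j}=\delta_i+jN_r$, summing over $j$ gives

$$
\Pr\{E,\ \lfloor S_\ell\rfloor=s+i,\ S_\ell<r\}\le CP^{1-e-p\delta_i}. \tag{16}
$$

Now extend the history by $[a,b]$, with successor $(t',e',p')$. Summing (16) over $i\in[a,b]$ gives the bound $CP^{1-p'}$. For $i=a+j$, the exponent in (16) is $1-e'+jpN_r\le1-e'+jp'N_r$. This proves (15) for the next round.

Summing (16) over $i\le t$ and over histories gives

$$
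P_{\rm out}(\ell)\le C\sum P^{1-V_1(t,e,p)}, \tag{17}
$$

where the sum runs over the states of round $\ell$. With maximizing partitions, $V_{L-\ell+1}(t,e,p)$ never decreases along a history. Every state of round $L$ then has $V_1(t,e,p)\ge V_L(\tau,1,1)$. Hence $P_{\rm out}(L)\le CP^{1-V_L(\tau,1,1)}$.

### B. Upper bound on the optimal outage diversity

Fix $P$ and any $K$-level scheme, and put $\eta=(r-\tau)/(2L)$. For $\ell=1,\dots,L$ we construct a state $(t,e,p)$ and an event $E$ determined by the first $\ell-1$ rounds. On $E$ the feedback history is fixed and contains no ACK, and $S_{\ell-1}\le\tau-t+(\ell-1)\eta$. In addition, with $P_\ell$ the power used after that history,

$$
\Pr\{E\}\ge cP^{1-e},\qquad P_\ell\le CP^p,\qquad V_{L-\ell+1}(t,e,p)\le V_L(\tau,1,1). \tag{18}
$$

For $\ell=1$, take the sure event and the state $(\tau,1,1)$.

Given $E$, let $E_i=E\cap\{Z_\ell\le i+\eta\}$ for $i\in[0,t]$. The channel in round $\ell$ is independent of $E$, so (13) gives

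$$
\Pr\{E_i\}\ge cP^{1-e-p\delta_i}.
$$

On $E_i$ we have $S_\ell\le\tau-t+i+\ell\eta<r$. If $\ell=L$, then $E_t$ is an outage event of probability at least $cP^{1-V_1(t,e,p)}\ge cP^{1-V_L(\tau,1,1)}$, as required.

Let $\ell<L$. No ACK is sent on $E_i$. So some index $k(i)\in[0,K-2]$ has conditional probability at least $1/(K-1)$ given $E_i$. Put $E_i'=E_i\cap\{k_\ell=k(i)\}$.

The map $i\mapsto k(i)$ need not be constant on intervals, but it induces a partition. Start with $a=0$, let $b$ be the largest $i\le t$ with $k(i)=k(a)$, and repeat from $a=b+1$. The index $k(a)$ never occurs to the right of $b$. Different intervals therefore start with different indices, and the partition belongs to $\Pi_K(t)$.

By (5), some interval $[a,b]$ of this partition has a successor with

$$
V_{L-\ell}(t',e',p')\le V_{L-\ell+1}(t,e,p).
$$

Take $E_a'$ as the new event. It has probability at least $cP^{1-e'}$, and $S_\ell\le\tau-t'+\ell\eta$ on it. Since $k(a)=k(b)$, the events $E_a'$ and $E_b'$ produce the same history. By (3), the power used after that history satisfies

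$$
P_{\ell+1}\le\frac P{\Pr\{E_b'\}}\le CP^{e+p\delta_b}=CP^{p'}.
$$

This completes the induction and proves (6).

### C. Unlimited feedback

Let $E$ be determined by the first $\ell-1$ rounds, with $\Pr\{E\}\ge cP^{1-e}$. By (3) and Markov's inequality, $P_\ell\le2P/\Pr\{E\}\le CP^e$ on a part of $E$ with at least half its probability. By (13),

$$
\Pr\{E,\ Z_\ell\le i+\eta\}\ge cP^{1-e(1+\delta_i)}.
$$

Start from the sure event and $e=1$. Take $i=0$ in the first $L-1$ rounds and $i=\tau$ in the last. This gives $P_{\rm out}(L)\ge cP^{-d_L(R,\infty)}$.

For achievability, use $K=\tau+2$ and partitions into single points, as in [7]. Then $e=p$ in every state, and $p'=p(1+\delta_a)$. Since $(1+\delta_a)(1+\delta_{t-a})\ge(1+\delta_0)(1+\delta_t)$, the value $V_1=p(1+\delta_t)$ grows by a factor of at least $1+\delta_0$ per round. Now apply (17). ∎

## Appendix C: Proof of Theorem 3

Put $N=n+1/N_r$, so that $1+\delta_i=N_r(N-i)$ and $N\le n+1$. Expanding the products gives

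$$
(1+\delta_b)(1+\delta_{t-a})=(1+\delta_0)(1+\delta_t)+N_r^2\bigl[b(t-a)-N(b-a)\bigr], \tag{19}
$$

$$
V_1(\tau-a,1+\delta_a,1+\delta_b)=(1+\delta_0)(1+\delta_\tau)+N_r^2\bigl[b(\tau-a)-n(b-a)\bigr]. \tag{20}
$$

Call an interval $[a,b]\subseteq[0,t]$ *$\nu$-admissible* if

$$
\nu(b-a)\le b(t-a).
$$

Single points are always admissible.

### A. A partition lemma

**Lemma 1.** *If $K\ge2$ and $1\le\nu\le K^2/4$ are integers, then every $[0,t]$ has a partition into at most $K-1$ intervals that are $\nu$-admissible.*

*Proof:* We may assume $\nu=\lfloor K^2/4\rfloor$. Suppose that the claim first fails at $t=T\ge1$, and take a valid partition of $[0,T-1]$. It has exactly $K-1$ intervals, since otherwise we could append $[T,T]$.

Lengthen one interval $[a,b]$ to $[a,b+1]$, and shift the later intervals by one. This gives a partition of $[0,T]$ in which all the other intervals remain admissible. The lengthened interval must therefore be inadmissible. So every interval of the original partition satisfies

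$$
(b+1)(T-a)<\nu(b+1-a). \tag{21}
$$

Put $Q=T+1$. The case $a=0$ gives $T<\nu$, so $K\le Q\le K^2/4$.

For $a+1\le i\le b+1$ we have $i(Q-i)\le(b+1)(T-a)$. By (21), $b+1-a\ge1+\lfloor i(Q-i)/\nu\rfloor$. Summing reciprocals over all $i$ gives

$$
K-1\le\Phi\triangleq\sum_{i=1}^{Q-1}\frac1{1+\lfloor i(Q-i)/\nu\rfloor}=Q-1-\sum_{j\ge1}\frac{A_j}{j(j+1)},
$$

where $A_j$ is the number of integers $i$ with $i(Q-i)\ge j\nu$. If $jK^2\le Q^2$, the real solutions of this inequality form a closed interval of length at least $\sqrt{Q^2-jK^2}$. Hence

$$
A_j>\sqrt{Q^2-jK^2}-1. \tag{22}
$$

We obtain a contradiction by showing that $\Phi<K-1$. Put $u=Q-K$.

*Case 1: $u=0$, or $1\le u\le(2K-5)/3$.* If $u=0$, then $i=\lfloor K/2\rfloor$ shows that $A_1\ge1$. Otherwise,

$$
Q^2-K^2=u(2K+u)\ge u(4u+5)\ge(2u+1)^2.
$$

Either way $A_1>2u$, and so $\Phi\le Q-1-A_1/2<K-1$.

*Case 2: $u\ge1$ and $u\ge(2K-4)/3$.* The bound $K+u\le K^2/4$ forces $K\ge6$. Then $u\ge K/2$, where for $K=6,7$ we use that $u$ is an integer. Thus $z=Q/K$ satisfies $3/2\le z\le K/4$. By (22),

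$$
\Phi<KF(z)-\frac1{\lfloor z^2\rfloor+1},\qquad F(z)\triangleq z-\sum_{1\le j\le z^2}\frac{\sqrt{z^2-j}}{j(j+1)}. \tag{23}
$$

We claim that $F(z)\le7/8$ for $z\ge3/2$. The function $F$ is continuous, and it is convex between the square roots of consecutive integers. At $z=3/2,\sqrt3,2,\sqrt5,\sqrt6$ it is below $0.858,\ 0.859,\ 0.815,\ 0.780,\ 0.750$, respectively. This settles $z\le\sqrt6$.

For larger $z$, note that the set $\{x:4x(z-x)\ge j\}$ has length $\sqrt{z^2-j}$ when $j\le z^2$. With $x_0=1/(4z)$,

$$
F(z)=\int_0^z\frac{dx}{1+\lfloor4x(z-x)\rfloor}\le2x_0+\int_{x_0}^{z-x_0}\frac{dx}{4x(z-x)}\le\frac{1+\ln(4z^2)}{2z}.
$$

The last expression decreases for $z\ge1$ and is below $0.853$ at $z=\sqrt6$. This proves the claim.

If $K\ge8$, then (23) gives $\Phi<7K/8\le K-1$. If $K\in\{6,7\}$, then $z<2$, and (23) gives $\Phi<7K/8-1/4\le K-1$. ∎

### B. Necessary number of levels

For $e\ge p>0$ we claim that

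$$
V_h(t,e,p)\le(1+\delta_0)^{h-1}V_1(t,e,p), \tag{24}
$$

with strict inequality if $h\ge2$, $e>p$ and $t>0$. The case $h=1$ is trivial. In any partition, the interval containing $0$ has a successor with $t'=t$ and $p'\le e'=e+p\delta_0$. For this successor,

$$
V_1(t',e',p')\le(e+p\delta_0)(1+\delta_t)=(1+\delta_0)V_1(t,e,p)-(e-p)N_rt,
$$

and the claim follows by induction. In particular, $d_L(R,K)\le d_L(R,\infty)$.

Suppose that equality holds, and take a maximizing partition for $V_L(\tau,1,1)$. Apply (24) with $h=L-1$ to each successor, and use (20). Every interval of the partition then satisfies

$$
n(b-a)\le b(\tau-a), \tag{25}
$$

with strict inequality if $L\ge3$ and $a<b$.

If $a<b$, then $b/(b-a)\le a+1$. So the integer $(a+1)(\tau-a)$ is at least $n$, and at least $n+1$ when $L\ge3$. That is,

$$
\nu\le(a+1)(\tau-a)\le(\tau+1)^2/4.
$$

Consequently, if $\lceil r\rceil=\tau+1<2\sqrt\nu$, all intervals are single points and $K\ge\lceil r\rceil+1$.

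### C. Sufficient number of levels

Let $K$ be the right side of (8). Every $[0,t]$ with $t\le\tau$ has a $\nu$-admissible partition in $\Pi_K(t)$, either into single points or by Lemma 1. Use these partitions.

For $L=2$, (20) gives $V_2(\tau,1,1)\ge(1+\delta_0)(1+\delta_\tau)$.

For $L\ge3$ we have $\nu\ge N$. Since $p'\ge p(1+\delta_b)$, (19) shows that $p(1+\delta_t)$ grows by a factor of at least $1+\delta_0$ per round. Every state of round $L$ then has

$$
V_1(t,e,p)\ge p(1+\delta_t)\ge(1+\delta_0)^{L-1}(1+\delta_\tau).
$$

This proves (8). If $\lceil r\rceil\ge2\sqrt\nu$, then (8) gives $K_L(R)\le\lceil r\rceil$, which together with Part B proves the equivalence. Finally, (9) follows by choosing a rate with $\lceil r\rceil=\min\{n,\lceil2\sqrt\nu\,\rceil-1\}$. ∎

## Appendix D: Proof of Theorem 4

Put $\rho=R/(N_tM)$. Then $\tau=\rho n+O(1)$, $\lambda=-\ln(1-\rho)$ and $\ln n=\ln B+O(1)$. We measure intervals with the function $\psi_w(x)=\ln\frac x{w-x}$, which satisfies

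$$
\psi_w(y)-\psi_w(x)=-\ln\Bigl(1-\frac{w(y-x)}{y(w-x)}\Bigr),\qquad0<x\le y<w. \tag{26}
$$

### A. Necessary number of levels

If $K$ levels give full diversity, some partition in $\Pi_K(\tau)$ satisfies (25). Put $\sigma=n/\tau$ and $w=\tau+1+2\sigma$. For an interval $[a,b]$ of this partition, let $x=a+\sigma$ and $y=b+1+\sigma$. Then

$$
y(w-x)=(b+1+\sigma)(\tau-a+1+\sigma)\ge b(\tau-a)+\sigma\tau\ge n(y-x).
$$

By (26), $\psi_w(y)-\psi_w(x)\le-\ln(1-w/n)=\lambda+O(1/n)$ for large $n$. Over the whole partition, these increments add up to

$$
2\ln\frac{\tau+1+\sigma}\sigma=2\ln n+O(1).
$$

Hence $K\ge(2\ln n)/\lambda-O(1)$.

### B. Sufficient number of levels

Admissible partitions of $[0,t]$ can need about $2\sqrt n$ intervals when $t$ is near $2\sqrt n$. To avoid this, we keep a reserve in the early rounds and spend it in later ones.

Let $\epsilon=2\lambda/(\rho\ln n)$, with $n$ so large that $L\epsilon<1/2$. In a state with first entry $t$, we use intervals that satisfy

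$$
N(b-a)\le\epsilon\,t(\tau-t)+(1-L\epsilon)\,b(t-a). \tag{27}
$$

We claim that every state of round $\ell$ then satisfies

$$
p(1+\delta_{t+s})\ge(1+\delta_0)^{\ell-1}(1+\delta_\tau),\qquad s\triangleq(L-\ell)\epsilon\,t(\tau-t)/N. \tag{28}
$$

Here $\delta_x=N_r(n-x)$ for real $x$, and $t+s\le\tau$.

The initial state satisfies (28). Let $s'$ be the reserve of a successor. Since $\tau-t'=\tau-t+a$, we have $N(s-s')\ge\epsilon t(\tau-t)-L\epsilon\,bt'$. By (27),

$$
(N-b)(N-t'-s')-N(N-t-s)=b(t'+s')-N(b-a)+N(s-s')\ge0.
$$

This says that $(1+\delta_b)(1+\delta_{t'+s'})\ge(1+\delta_0)(1+\delta_{t+s})$. With $p'\ge p(1+\delta_b)$, it proves (28) by induction. In round $L$ we have $s=0$, so (28) gives full diversity.

It remains to partition each $[0,t]$, $1\le t\le\tau$, into at most $(2\ln n)/\lambda+O(1)$ intervals that satisfy (27). Put $\omega=\epsilon t(\tau-t)/N$. Any interval with $b-a\le\omega$ satisfies (27).

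If $t\le\tau/2$, use only such intervals. Their number is at most

$$
1+\frac t\omega\le1+\frac{2N}{\epsilon\tau}=(1+o(1))\frac{\ln n}\lambda.
$$

If $t>\tau/2$, put $\omega'=\max\{1,\omega\}$, which is less than $t/2$ for large $n$. Take the two end intervals $\{i<\omega'\}$ and $\{i>t-\omega'\}$, both of which have $b-a\le\omega$. By (26), an interval of the remaining points satisfies (27) if

$$
\psi_t(b)-\psi_t(a)\le\lambda_t\triangleq-\ln\bigl(1-(1-L\epsilon)t/N\bigr).
$$

On these points $\psi_t$ varies by at most $2\ln(t/\omega')$. So $3+2\ln(t/\omega')/\lambda_t$ intervals suffice in all.

If $\tau-t\ge n/\ln n$, then $t/\omega'=O(\ln^2n)$ and $\lambda_t\ge c$, so this number is $O(\ln\ln n)$. Otherwise $\lambda_t=\lambda+O(1/\ln n)$, and the number is at most $(2\ln n)/\lambda+O(1)$. ∎

## Appendix E: Proof of Theorem 5

In this appendix, constants may also depend on $J$.

### A. Upper bound on the SNR-exponent

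We combine Appendix B with the pigeonhole argument behind the Singleton bound. Split $\boldsymbol G$ after column $i$ and $\boldsymbol X$ after row $i$, as in Appendix A. If $\|\boldsymbol G''\|_F\le1$, then

$$
\exp\bigl(-\|\boldsymbol Y-\boldsymbol G\boldsymbol X\|_F^2\bigr)\ge c\exp\bigl(-2\|\boldsymbol Y-\boldsymbol G'\boldsymbol X'\|_F^2\bigr).
$$

The integral of the right side over $\boldsymbol Y$ is a positive constant. By (12), the law of $(\boldsymbol G,\boldsymbol Y)$ given $\boldsymbol X$ and power $\gamma$ therefore dominates a measure of mass at least $c(1+\gamma)^{-\delta_i}$ that depends on $\boldsymbol X$ only through its first $i$ rows.

Repeat the induction of Appendix B-B, replacing the event $E$ by a set $\mathcal U$ of more than $2^{MJt}$ messages and a measure $\mu$ on the receiver's past observations. We require that:

* $\mu$ has mass at least $cP^{1-e}$ and is carried by one feedback history without ACK;
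* $\mu$ is dominated by the law of the observations under each message in $\mathcal U$;
* the last two conditions of (18) hold.

Initially $\mathcal U$ consists of all $2^{MJr}>2^{MJ\tau}$ messages.

For each $i\le t$, some set $\mathcal U_i\subseteq\mathcal U$ of more than $2^{MJ(t-i)}$ messages shares the first $i$ rows of $\boldsymbol X_\ell$ after this history. In particular, $|\mathcal U_i|\ge2$. Take the product of $\mu$ with the measure above. The result has mass at least $cP^{1-e-p\delta_i}$, and it is dominated under every message in $\mathcal U_i$.

If $\ell=L$, take $i=t$. On each observation the decoder is wrong for at least one of two messages of $\mathcal U_t$. Hence $P_e\ge cP^{1-V_1(t,e,p)}$, as required.

If $\ell<L$, let $k(i)$ be a feedback index of greatest mass under the product measure, and let $\mu_i$ be the restriction to that index. If some $k(i)$ is the ACK, the same reasoning gives $P_e\ge cP^{1-e-p\delta_i}$. This suffices, because $V_h(t,e,p)\ge e$ for all reachable states, and so the one-interval partition gives

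$$
e+p\delta_i\le e+p\delta_0\le V_{L-\ell+1}(t,e,p).
$$

Otherwise choose $[a,b]$ as in Appendix B-B, and continue with $\mathcal U_a$ and $\mu_a$. The new history has probability at least $2^{-BRJ}$ times the mass of $\mu_b$, so $P_{\ell+1}\le CP^{p'}$. This completes the induction.

### B. Lower bound on the SNR-exponent

Stack the $L$ rounds of a codeword into a matrix in $\mathcal X^{nL\times J}$. We need a code with the following property.

**(P)** Let $U_1,\dots,U_L\subseteq\mathbb C^n$ be subspaces spanned by subsets of $\mathcal D$, with $\sum_\ell(n-\dim U_\ell)\ge\tau+1$. Then the difference of any two distinct codewords has a column outside $U_1\times\dots\times U_L$.

In case (a), choose the codewords greedily, as in the Gilbert bound. There are at most $2^{L|\mathcal D|}$ tuples of subspaces. By (F1), each chosen codeword excludes at most $2^{L|\mathcal D|}2^{MJ(nL-\tau-1)}$ matrices. We obtain at least $2^{MJ(\tau+1)-L|\mathcal D|}\ge2^{MJr}$ codewords.

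In case (b), we use the theorem of Lu and Kumar [4]: for these constellations and integers $1\le k\le m\le J$, there is a code of $2^{MJk}$ matrices in $\mathcal X^{m\times J}$ whose pairwise differences have rank at least $m-k+1$. With $m=nL$ and $k=\tau+1$, this code satisfies (P) and has enough codewords.

Put $d=d_L(R,K)$. In round $\ell$ the receiver computes

$$
U_\ell=\mathrm{span}\{\boldsymbol u\in\mathcal D:\|\boldsymbol G_\ell\boldsymbol u\|^2\le4d\ln P\},\qquad\tilde Z_\ell=n-\dim U_\ell.
$$

By (F3), given the past, $\Pr\{\tilde Z_\ell\le i\}\le C(\ln P/P_\ell)^{\delta_i}$ for $0\le i\le\tau$.

Run the scheme of Section V-A with maximizing partitions and with $\tilde Z_\ell$ in place of $Z_\ell$. The proof in Appendix B-A applies, with the constants multiplied by fixed powers of $\ln P$. So the sum of the $\tilde Z_\ell$ stays below $r$ with probability at most $P^{-d+o(1)}$.

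Otherwise this integer sum is at least $\tau+1$ when transmission stops. Apply (P), with $U_\ell=\mathbb C^n$ for the unused rounds. By (F2), any two codewords are received at squared distance greater than $4d\ln P$. The feedback does not depend on the noise, so minimum-distance decoding errs with conditional probability at most $2^{BRJ}P^{-d}$. Together with Part A, this gives $P_e\doteq P^{-d}$. ∎

## References

[1] L. H. Ozarow, S. Shamai, and A. D. Wyner, "Information theoretic considerations for cellular mobile radio," *IEEE Trans. Veh. Technol.*, vol. 43, no. 2, 1994.

[2] R. Knopp and P. A. Humblet, "On coding for block fading channels," *IEEE Trans. Inf. Theory*, vol. 46, no. 1, 2000.

[3] A. Guillén i Fàbregas and G. Caire, "Coded modulation in the block-fading channel: Coding theorems and code construction," *IEEE Trans. Inf. Theory*, vol. 52, no. 1, 2006.

[4] H.-F. Lu and P. V. Kumar, "A unified construction of space-time codes with optimal rate-diversity tradeoff," *IEEE Trans. Inf. Theory*, vol. 51, no. 5, pp. 1709–1730, 2005.

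[5] H. El Gamal, G. Caire, and M. O. Damen, "The MIMO ARQ channel: Diversity-multiplexing-delay tradeoff," *IEEE Trans. Inf. Theory*, vol. 52, no. 8, 2006.

[6] A. Chuang, A. Guillén i Fàbregas, L. K. Rasmussen, and I. B. Collings, "Optimal throughput-diversity-delay tradeoff in MIMO ARQ block-fading channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 9, 2008.

[7] K. D. Nguyen, L. K. Rasmussen, A. Guillén i Fàbregas, and N. Letzepis, "MIMO ARQ with multi-bit feedback: Outage analysis," arXiv:1006.1162, 2010. Journal version: *IEEE Trans. Inf. Theory*, vol. 58, no. 2, 2012. Statements and theorem numbers refer to the arXiv version.

[8] K. D. Nguyen, N. Letzepis, A. Guillén i Fàbregas, and L. K. Rasmussen, "Causal/predictive imperfect channel state information in block-fading channels," arXiv:1409.7163, 2014.

[9] M. Jabi, L. Szczecinski, M. Benjillali, and F. Labeau, "Outage minimization via power adaptation and allocation for truncated hybrid ARQ," arXiv:1311.5629, 2013.

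[10] D. Tuninetti, "On the benefits of partial channel state information for repetition protocols in block fading channels," arXiv:1102.4085, 2011.

[11] T. T. Kim and M. Skoglund, "Diversity-multiplexing tradeoff in MIMO channels with partial CSIT," *IEEE Trans. Inf. Theory*, vol. 53, no. 8, 2007.
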